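\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\FP}{\operatorname{FP}\!}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sB}{\mathsf{B}}

\title{Short-range production of three bottom mesons\\ at finite scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The short-range production rates of three $B$ and $B^*$ mesons approach conformal power laws at high energy. At the energies where the nonrelativistic effective field theory applies, they have been known only numerically. We derive an exact dispersion relation in the inverse scattering length. It gives the inclusive rate at every energy, for bound or virtual $Z_b$ states, in terms of the dimer--particle line shape below the breakup threshold. It also yields a parameter-free sum rule that relates this line shape to the conformal scaling dimension. For the single-channel $S$ waves we obtain all orders of conformal perturbation theory, sum them to a series that converges at every positive energy, and calculate the rates at the breakup threshold exactly. In these channels the dispersion relation survives the first-order range correction, with a calculable shift of the scaling dimension. We also prove that there is no three-body bound state and that the isospin-$3/2$ line shape has a dip.
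\end{abstract}

\section{Introduction}

Among the exotic hadrons found in the last two decades, the charged states $Z_b(10610)$ and $Z_b(10650)$~\cite{Belle} are two of the clearest cases that cannot be quark--antiquark pairs. We call them $Z$ and $Z'$. They lie within a few MeV of the $B^*\bar B$ and $B^*\bar B^*$ thresholds, which suggests that they are hadronic molecules~\cite{Bondar,Guo}. Whether they are bound states, virtual states or resonances is not settled.

A shallow molecule implies a large scattering length $a$, which then also governs the systems with one more meson~\cite{BHreview}. The scattering of $B^{(*)}$ mesons off the $Z^{(\prime)}$ was studied in nonrelativistic effective field theory (NREFT) in Ref.~\cite{Lin17}. The amplitudes turned out to be cutoff independent, so there is no Efimov effect~\cite{Efimov} and no three-body parameter at leading order (LO).

When such a system is created at short distances, it behaves at high energy as a nonrelativistic version of an unparticle~\cite{Georgi,HS,BH1,BH2}. Its inclusive production rate grows as $E^{s}$, where $\Delta=s+5/2$ is a conformal scaling dimension. Lin, Hammer and Mei{\ss}ner~\cite{LHM} determined these exponents for three bottom mesons, solved the LO production equations numerically, and estimated range corrections with a low cutoff. They also found numerically a dip in the dimer--particle rate, which could be used to measure the dimer binding energy $E_B$~\cite{LHMdip}.

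The power laws require $E\gg E_B$. The contact theory, however, is limited to $E\lesssim M_\pi^2/M_B\approx4$~MeV, while $E_B$ is of order $1$--$5$~MeV. What is needed is therefore the full crossover away from the conformal limit, a problem raised in Refs.~\cite{HS,BOR}. For three fermions, Chowdhury, Mishra and Son~\cite{CMS} calculated the first order in $1/a$ and found that the linear range correction vanishes at $1/a=0$. More recently, the three-neutron crossover was computed numerically~\cite{Backert}, and final-state distributions were derived at $1/a=0$~\cite{Chang}. For three-boson scattering, a contour-integral representation exists at finite $a$~\cite{Macek}, with closed forms at $E=0$~\cite{Macek,GME}.

Here we treat the dependence of the production rates on $a$ exactly. The main results are the dispersion relation~\eqref{eq:master} and the sum rules~\eqref{eq:sumrule}. They hold in all channels and partial waves considered in Ref.~\cite{LHM}, and they allow a test of the conformal dimension using only energies with $|E|\le E_B$. For the single-channel $S$ waves we also solve for the inclusive rate to all orders in $1/a$, and we extend the dispersion relation to next-to-leading order (NLO) in the range.

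Section~\ref{sec:nreft} sets up the integral equation and excludes three-body bound states. The dispersion relation is derived in Section~\ref{sec:prod}. Section~\ref{sec:explicit} contains the explicit solutions and the range correction. The consequences for bottom mesons are discussed in Section~\ref{sec:results}, and Section~\ref{sec:end} concludes.

\section{Dimer--particle dynamics in NREFT}\label{sec:nreft}

We first bring the LO equations of Refs.~\cite{Lin17,LHM} into a form in which the inverse scattering length is the spectral parameter of a self-adjoint operator.

\subsection{Integral equation and channel coefficients}

The channels $i=1,\dots,4$ are $ZB$, $ZB^*$, $Z'B$ and $Z'B^*$, with total spin $1$ and isospin $I=1/2$ or $3/2$. Channels 2 and 3 are coupled, and the other two are single channels. As in Ref.~\cite{LHM}, the dimer widths are neglected.

The energy $E=-\kappa^2$ is measured from the three-meson threshold, with $\kappa=-i\sqrt E$ for $E>0$. We divide the relative momentum by $\sqrt{2\tilde\mu_i}$ and set $\gamma_i=1/(a_i\sqrt{2\mu_i})$. Here $\tilde\mu_i$ is the dimer--particle reduced mass, and $\mu_i$ and $a_i$ are the reduced mass and scattering length of the dimer constituents. The dimer propagator is then proportional to $1/(\omega-\gamma_i)$ with $\omega=\sqrt{p^2+\kappa^2}$. A bound dimer has $\gamma_i>0$ and a virtual one has $\gamma_i<0$.

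We write $\operatorname{diag}(\gamma_i)=\gamma N$ and $E_B=\gamma^2$. For a single channel $N=1$. For the coupled system $N$ is a fixed positive diagonal matrix whose larger entry is 1.

Let $\Gamma_i(p)$ be the production amplitude with orbital angular momentum $L$, and let $\psi_i=p\,\Gamma_i/(\omega-\gamma_i)$. After a constant rescaling of each $\Gamma_i$, the Skorniakov--Ter-Martirosian equations of Ref.~\cite{LHM} become
\begin{gather}
(\sH_\kappa-\gamma N)\psi=g_0\,p^{L+1},\qquad
(\sH_\kappa\psi)(p)=\omega\,\psi(p)-\int_0^\infty dq\,\sK(p,q)\,\psi(q),\label{eq:STM}\\
\sK_{ij}(p,q)=(-1)^L\,\frac{C_{ij}}{\pi}\,
Q_L\!\left(\frac{p^2+q^2+\kappa^2\cos^2\phi_{ij}}{2pq\sin\phi_{ij}}\right),\qquad
C_{ij}=\frac{\chi_{ij}}{\sin\phi_{ij}\cos\phi_{ij}}.\label{eq:kernel}
\end{gather}
Here $g_0$ is the strength of the source and $Q_L$ is the Legendre function of the second kind. With $\lambda=M_B/(M_B+M_{B^*})=0.497862$, the angles are
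\begin{equation}
\sin\phi_{11}=\lambda,\qquad \sin\phi_{22}=1-\lambda,\qquad
\sin\phi_{23}=\sin\phi_{32}=\sqrt{\lambda/2},\qquad \sin\phi_{44}=\tfrac12 .
\end{equation}
The largest of them is $\phi_{22}$. The $\chi_{ij}$ are one quarter of the spin--isospin factors $\langle{\cal O}_{ij}\rangle$ of Ref.~\cite{LHM}:
\begin{equation}
\chi_{11}=\chi_{44}=-\chi_{22}=\chi,\qquad \chi_{23}=\chi_{32}=\sqrt2\,\chi,\qquad \chi_{33}=0,
\end{equation}
with $\chi=1/2$ for $I=3/2$ and $\chi=-1/4$ for $I=1/2$. Sums over channel indices are implied below.

\subsection{Scaling exponents}

At $\kappa=0$ the operator is scale invariant, $\sH_0\,p^{\nu-1}=T_L(\nu)\,p^\nu$. The basic integral is
\begin{equation}\label{eq:f}
\frac1{2\pi}\int_{-\infty}^\infty dx\,e^{\nu x}\ln\frac{\cosh x+\sin\phi}{\cosh x-\sin\phi}
=f(\nu)\equiv\frac{\sin\nu\phi}{\nu\cos(\pi\nu/2)} .
\end{equation}
The function $Q_L-P_LQ_0$ is a polynomial and does not contribute to the analytically continued Mellin transform. Entry by entry, one therefore finds
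\begin{align}
T_0&=1-Cf(\nu),\qquad T_1=1+\frac{C}{2\sin\phi}\,[f(\nu+1)+f(\nu-1)],\notag\\
T_2&=1-C\left\{\frac{3}{8\sin^2\phi}\,[f(\nu+2)+2f(\nu)+f(\nu-2)]-\frac12f(\nu)\right\}.\label{eq:T}
\end{align}
These functions are even, and their first poles are at $\nu=\pm(L+1)$. At a zero of $\det T_L$, the value $\nu^2$ solves the hyperangular eigenvalue problem and is real~\cite{BHreview,Nielsen}.

The smallest positive zero $s$ is listed in Table~\ref{tab:s}. The $S$- and $P$-wave values agree with Ref.~\cite{LHM}. The $D$-wave values differ, because the term $-f/2$ coming from $P_2$ is missing there. As a check, for $\chi=-1$ and $\phi=\pi/6$ Eq.~\eqref{eq:T} reproduces the known three-fermion value $s=3.105$~\cite{Backert}.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccc}
\hline\hline
Channel & $S$ wave & $P$ wave & $D$ wave\\ \hline
$ZB$, $Z'B^*$ $(I=3/2)$ & 0.594 & 2.129 & 2.952\\
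$ZB$, $Z'B^*$ $(I=1/2)$ & 1.183 & 1.940 & 3.025\\
$ZB^*$--$Z'B$ $(I=3/2)$ & 0.594 & 1.773 & 2.952\\
$ZB^*$--$Z'B$ $(I=1/2)$ & 0.594 & 1.940 & 2.952\\ \hline\hline
\end{tabular}
\caption{The exponent $s$ for $\lambda=1/2$. The $B^*$--$B$ splitting affects the last digit only.}\label{tab:s}
\end{table}

In every case $s$ is a simple zero, $2s$ is not an integer, and $1/2<s<L+3/2$. We denote the real unit null vector of $T_L(s)$ by $\hat e$ and define
\begin{equation}
\tau=-\hat e^{\,T}\,T_L'(s)\,\hat e .
\end{equation}

\subsection{Absence of three-body bound states}\label{sec:nobound}

A real exponent excludes Efimov states, but it still allows a finite number of trimers, which would enter the dispersion relation as poles. Since the dimer--particle scattering length for $\chi=1/2$ is large~\cite{Lin17}, a rather sharp estimate is needed to exclude them.

Take $\kappa>0$ and use the variable of Minlos and Faddeev~\cite{MF}, $p=\kappa\sinh x$. Set $h(x)=\omega\psi(p)$ and extend $h$ to an odd function. For $L=0$ and $q=\kappa\sinh x'$, the argument of the logarithm in $Q_0$ factorizes, and
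\begin{equation}\label{eq:conv}
\sK(p,q)=K(x-x')-K(x+x'),\qquad K(x)=\frac{C}{2\pi}\ln\frac{\cosh x+\sin\phi}{\cosh x-\sin\phi}.
\end{equation}
Thus $\sH_\kappa\psi=h-K*h=T_0(\partial_x)h$.

Consider first one channel with $\chi>0$, for which the kernel~\eqref{eq:conv} is positive when $x,x'>0$. We apply it to
\begin{equation}
v(x)=\frac1y=2\int_0^\infty dk\,\tanh\pi k\,\sin kx,\qquad y=\sinh\frac x2 .
\end{equation}
With $\theta_\pm=\pi/2\pm\phi$, Eq.~\eqref{eq:f} gives
\begin{equation}
(K*v)'=2C\int_0^\infty dk\,\frac{\cosh k\theta_+-\cosh k\theta_-}{\cosh\pi k}\cos kx
=2C\sum_\pm\pm\frac{\cos(\theta_\pm/2)\cosh(x/2)}{\cosh x+\cos\theta_\pm}.
\end{equation}
We integrate from $x=0$ and bound the arctangent by its argument. For $x>0$,
\begin{equation}\label{eq:schur}
K*v=2C\arctan\frac{2\sqrt2\,y\sin(\phi/2)}{2y^2+\cos\phi}
\le\vartheta\left(1-\frac1{\cosh x}\right)v,\qquad
\vartheta=\frac{\sqrt2\,\chi}{\cos^2\phi\,\cos(\phi/2)} .
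\end{equation}
For $\chi=1/2$ and $\phi=\phi_{22}$ one has $\vartheta<0.98$. The elementary inequality
\begin{equation}
2|h(x)h(x')|\le |h(x)|^2\,\frac{v(x')}{v(x)}+|h(x')|^2\,\frac{v(x)}{v(x')}
\end{equation}
turns Eq.~\eqref{eq:schur} into the operator bound $\sK\le0.98\,(\omega-\kappa)$ on $L^2(0,\infty;dp)$.

This case dominates all others. At $\nu=ik$, the function $f/(\sin\phi\cos\phi)$ is positive and increases with $\phi$. Call its values at the various angles $n_{ij}(k)$. The single-channel $S$ waves are covered by this monotonicity. In the coupled system the largest eigenvalue of $\chi_{ij}$ is $1/2$ for both isospins. The largest eigenvalue of the matrix $\chi_{ij}n_{ij}$ can only grow if $n_{23}$ is raised to $n_{22}$ for $I=1/2$, or if $n_{22}$ is lowered to $n_{23}$ for $I=3/2$. It is therefore at most $n_{22}/2$.

For $L\ge1$, the argument $X$ of $Q_L$ exceeds $1.99$. There $0<Q_L\le Q_1\le Q_0/4$, because $Q_0\ge1/X$ and $Q_1\le1/(3X^2-3)$. The matrix $|\chi_{ij}|$ has norm at most 1, so the $S$-wave bound applied to $|\psi_i|$ covers these waves too.

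Hence, in every channel and partial wave,
\begin{equation}\label{eq:bound}
\sH_\kappa\ \ge\ \kappa+0.02\,(\omega-\kappa).
\end{equation}
A trimer below the dimer--particle threshold would be a zero mode of $\sH_\kappa-\gamma N$ with $\kappa>\gamma$, so none exists. We define $\sH_\kappa$ as a self-adjoint operator by its quadratic form, which corresponds to having no three-body force. The resolvent
\begin{equation}
\sD=(\sH_\kappa-\gamma N)^{-1}
\end{equation}
is then analytic for complex $\gamma\notin[\kappa,\infty)$, and $\gamma=\kappa$ is not an eigenvalue. By continuity, Eq.~\eqref{eq:bound} also holds at $\kappa=0$, where it gives $T_L(ik)>0$.

\section{The short-range production at finite scattering length}\label{sec:prod}

\subsection{Production amplitude and inclusive rate}\label{sec:amp}

Far below the cutoff, the solution of Eq.~\eqref{eq:STM} is governed by the lowest exponent $s$. The source and the cutoff enter only through an energy-independent factor~\cite{BH1,LHM}. Removing this factor, we define the point-production amplitude as the solution of $(\sH_\kappa-\gamma N)\psi=0$ with the large-$p$ behavior
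\begin{equation}\label{eq:asym}
\psi(p)=\sum_{0\le j<2s}\hat e_j\,p^{s-1-j}+G(\kappa,\gamma)\,\hat e\,p^{-s-1}+o(p^{-s-1}),\qquad \hat e_0=\hat e .
\end{equation}
For $s>L+1$ the integral in Eq.~\eqref{eq:STM} has a power divergence proportional to $p^{L+1}$, which is absorbed by the source. Such integrals are understood as finite parts (FP): one cuts off the divergent end and keeps the cutoff-independent term.

To construct $\psi$, note that $T_L(s-j)$ is invertible for $0<j<2s$. The equation therefore fixes the $\hat e_j$ recursively as polynomials in $\gamma$ and $\kappa^2$. Let $\psi_{\rm as}$ equal the sum in Eq.~\eqref{eq:asym} above some momentum $p_0$ and vanish below it. The function $J=(\sH_\kappa-\gamma N)\psi_{\rm as}$ is $O(p^{-s})+O(p^{-L-1})$ at large $p$, so it is square integrable, and
\begin{equation}\label{eq:construct}
\psi=\psi_{\rm as}-\sD J .
\end{equation}
The Mellin transform of $p\,\sD J$ is continued to the left in unit steps by dividing its equation by $T_L(\nu)$. New powers arise only at zeros of $\det T_L$, first at $\nu=-s$. The tail $p^{-L-1}$ of $J$ produces none, because $T_L$ has a pole there. This gives Eq.~\eqref{eq:asym}. The solution is unique, since the difference of two solutions would be a normalizable zero mode.

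We also need a Green identity. Let $\psi_1$ and $\psi_2$ have expansions containing the same powers as Eq.~\eqref{eq:asym}, with coefficients $\alpha_{1,2}\,\hat e$ of $p^{s-1}$ and $\beta_{1,2}\,\hat e$ of $p^{-s-1}$. Since $\sK$ is symmetric,
\begin{equation}\label{eq:boundary}
\int_0^\Lambda dp\,[\psi_1\sH_\kappa\psi_2-\psi_2\sH_\kappa\psi_1]
=\int_0^\Lambda dp\int_\Lambda^\infty dq\,[\psi_2(p)\sK(p,q)\psi_1(q)-(1\leftrightarrow2)] .
\end{equation}
Expand the right-hand side at large $\Lambda$. Because $2s$ is not an integer, a term of order $\Lambda^0$ arises only from pairing $p^{s-1}$ with $p^{-s-1}$ in the kernel at $\kappa=0$. With $x=\ln(q/p)$, this pairing gives $\int_0^\infty dx\,2x\sinh(sx)\,\hat e^{\,T}\sK\hat e=\tau$. Therefore
\begin{equation}\label{eq:green}
\FP\int_0^\infty dp\,[\psi_1\sH_\kappa\psi_2-\psi_2\sH_\kappa\psi_1]=\tau\,(\alpha_1\beta_2-\alpha_2\beta_1).
\end{equation}

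For the pair $(\psi_{\rm as},\psi)$ this identity reads
\begin{equation}\label{eq:Gres}
\tau G=-\FP\int dp\,\psi_{\rm as}J+\int dp\,J\,\sD J .
\end{equation}
Thus $G$ is the two-point function of the source. It is analytic in $\gamma$ wherever $\sD$ is, and by uniqueness it is homogeneous of degree $2s$. Consequently
\begin{equation}\label{eq:scaling}
\tau G(\kappa,\gamma)=\kappa^{2s}\,{\cal G}(z),\qquad z=\gamma/\kappa,
\end{equation}
where ${\cal G}$ is analytic outside $[1,\infty)$ and real for $z<1$.

For the pair $(\psi^*,\psi)$ at a real energy, Eq.~\eqref{eq:green} gives the optical theorem,
\begin{align}
R(E)&\equiv\frac\tau\pi\im G=R_2(E)+R_3(E),\qquad R_2=\sum_{i\ \rm open}\gamma_i\,p_i\,|\Gamma_i(p_i)|^2,\notag\\
R_3&=\frac{\theta(E)}\pi\left[\int_0^{\sqrt E}dp\,\sqrt{E-p^2}\,|\psi|^2+\iint dp\,dq\,\psi^*(p)\im\sK(p,q)\,\psi(q)\right],\label{eq:optical}
\end{align}
with $p_i^2=E+\gamma_i^2$. The term $R_2$ comes from the dimer poles and is the dimer--particle rate. The two terms of $R_3$ are the direct and interference contributions to the three-meson rate, summed over final states. Different $L$ do not interfere in these angle-integrated rates. The inclusive rate $R$ equals $R_2$ for $E<0$, and it equals $R_3$ for virtual dimers.

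\subsection{Regularity at the breakup threshold}\label{sec:reg}

To write a dispersion relation for ${\cal G}$ we need its behavior at large $z$, that is, at small $\kappa$. Let $\gamma$ lie in a compact set away from $[0,\infty)$, and let $|\arg\kappa|\le\pi/4$. This covers all directions $z\to\infty$, including both lips of the cut.

Choose $p_0$ small, with $|\kappa|<p_0/2$, and let $\Pi$ project on $p<p_0$. Define
\begin{equation}
\sV=\Pi\,\sH_\kappa\Pi,\qquad \sD'=(\sH_\kappa-\sV-\gamma N)^{-1},\qquad \sB=\Pi\,\sD'\Pi,\qquad \xi=\Pi\,\sD'J .
\end{equation}
In $\sH_\kappa-\sV$ at least one momentum exceeds $p_0$, so this operator is analytic in $\kappa^2$ near zero. It differs from $\sH_0$ by an operator of norm $O(p_0)$. Hence $\sD'$ exists and is analytic in $\kappa^2$, as are $J$, $\sB$ and $\xi$. The resolvent identity turns Eq.~\eqref{eq:Gres} into
\begin{equation}\label{eq:chain}
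\tau G=(\text{analytic in }\kappa^2)-\sum_{n\ge0}(-1)^n\int dp\;\xi\,\sV(\sB\sV)^n\xi .
\end{equation}
The low-momentum block of $\sH_\kappa-\sV$ vanishes. Projecting the equation for $\sD'$ with $\Pi$ therefore shows that $\xi=O(p^{L+1})$, and that $\sB$ is $-(\gamma N)^{-1}$ plus a kernel of order $(pq)^{L+1}p_0^{-2L-1}$.

Now consider the spaces $X_d=p^d\,L^2(0,p_0)$ with $|d|<L+3/2$. All of them contain $\xi$, and $\sB$ is bounded on them uniformly in $p_0$. By Eq.~\eqref{eq:kernel}, the diagonal and exchange parts of $\partial_{\kappa^2}^j\sV$ are bounded by constant multiples of
\begin{equation}
(p+|\kappa|)^{1-2j}\qquad\text{and}\qquad (pq)^{L+1}(p+q+|\kappa|)^{-2L-2-2j}.
\end{equation}
A positive kernel $k(p,q)$ that is homogeneous of degree $-1$ is bounded on $L^2$ if $\int_0^\infty dq\,k(1,q)\,q^{-1/2}$ converges~\cite{HLP}. For $j\ge1$ it follows that $\partial^j_{\kappa^2}\sV$ maps $X_d$ to $X_{d-2j+1}$ uniformly in $\kappa$, as long as both indices lie in the allowed interval. For $j=0$ the norm on $X_d$ is $O(p_0)$. For small enough $p_0$, the series~\eqref{eq:chain} and the derivatives needed below thus converge geometrically.

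Differentiate the series $L+2$ times. A term is bounded if it lowers $d$ by less than $2L+3$ in total. This fails only when all derivatives act on the same factor $\sV$, where the loss is exactly $2L+3$. In that case we extract a factor $|\kappa|^{-\epsilon}$, which reduces the loss by $\epsilon$. Hence $\partial^{L+2}_{\kappa^2}G=O(|\kappa|^{-\epsilon})$ for every $\epsilon>0$. Taylor's theorem and homogeneity now give
\begin{equation}\label{eq:threshold}
{\cal G}(z)=\sum_{j=0}^{L+1}d_j\,(-z)^{2s-2j}+O\big(|z|^{2s-2L-4+\epsilon}\big),\qquad z\to\infty,
\end{equation}
with real constants $d_j$. None of the displayed powers is an integer.

\subsection{Dispersion relation and sum rules}\label{sec:disp}

Analyticity in a coupling constant is a classical tool~\cite{Weinberg}. Here scaling makes the discontinuity observable, because the cut $z>1$ is the interval $-E_B<E<0$ for a bound dimer. We introduce the reduced dimer--particle line shape
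\begin{equation}
r(t)=E_B^{-s}\,R_2(-t^2E_B),\qquad 0<t<1 .
\end{equation}
As a function of $t=1/z$, ${\cal G}$ is analytic outside $[0,1]$, including at $t=\infty$. By Eqs.~\eqref{eq:scaling} and \eqref{eq:optical}, its imaginary part on the lower lip of the cut is $\pi t^{-2s}r(t)$.

Take a counterclockwise contour that surrounds $[0,1]$ and leaves $1/z$ outside. Cauchy's theorem gives
\begin{equation}\label{eq:cauchy}
{\cal G}(z)=\oint\frac{dt}{2\pi i}\,\frac{{\cal G}(1/t)}{t\,(1-zt)},\qquad
\oint\frac{dt}{2\pi i}\,\frac{{\cal G}(1/t)}{t^{n+1}}=0\quad(n\ge1).
\end{equation}
Shrink the contour onto the cut, except for a circle of radius $\delta$ around $t=0$. There is no pole term at $t=1$, by Eq.~\eqref{eq:bound}. On the circle, the explicit terms of Eq.~\eqref{eq:threshold} yield only non-integer powers of $\delta$, and hence no constant. The remainder contributes $O(\delta^{2L+4-2s-n-\epsilon})$, with $n=0$ for the first integral. Letting $\delta\to0$, we obtain
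\begin{equation}\label{eq:disp}
{\cal G}(z)=\FP\int_0^1dt\,\frac{t^{-2s-1}\,r(t)}{1-zt},
\end{equation}
with no subtraction constant. The second integral gives the sum rules
\begin{equation}\label{eq:sumrule}
\boxed{\ \FP\int_0^1dt\;t^{-2s-1-n}\,r(t)=0,\qquad 1\le n<2L+4-2s .\ }
\end{equation}
Since $s<L+3/2$, the case $n=1$ holds for every entry of Table~\ref{tab:s}.

For $E>0$ we put $\kappa=-i\sqrt E$ and $\eta=\gamma/\sqrt E$. Equations~\eqref{eq:optical} and \eqref{eq:disp} then give
\begin{equation}\label{eq:master}
\boxed{\ R(E)=\frac{E^s}{\pi}\,\FP\int_0^1dt\;t^{-2s-1}\,r(t)\,\frac{\eta t\cos\pi s-\sin\pi s}{1+\eta^2t^2}.\ }
\end{equation}
This holds at every positive energy and for both signs of $\gamma$. The line shape of a bound dimer below breakup thus fixes the whole inclusive spectrum above breakup, as well as the three-meson spectrum of a virtual dimer.

Conformal perturbation theory is the Taylor series of Eq.~\eqref{eq:disp}. Its coefficients are moments of the line shape:
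\begin{gather}
{\cal G}(z)=\sum_{n\ge0}m_nz^n,\qquad m_n=\FP\int_0^1dt\;t^{n-2s-1}\,r(t),\label{eq:moments}\\
R(E)=A\,E^s\sum_{n\ge0}c_n\eta^n,\qquad A=-\frac{m_0\sin\pi s}{\pi},\qquad
c_n=\frac{m_n}{m_0}\,\frac{\sin(\pi s-n\pi/2)}{\sin\pi s}.\label{eq:series}
\end{gather}
The nearest singularity is the dimer--particle threshold at $z=1$, so the series converges for all $E>E_B$. The substitution $z=4w/(1+w)^2$ maps the disc $|w|<1$ onto the cut plane. Therefore
\begin{equation}\label{eq:mapped}
{\cal G}=m_0+\sum_{n\ge1}w^n\sum_{j=1}^n(-1)^{n-j}\,4^j\binom{n+j-1}{n-j}m_j,\qquad
w=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}},
\end{equation}
converges for all $E>0$. Its limit on $|w|=1$ gives the rate for $-E_B<E<0$.

\section{Explicit solutions and finite-range correction}\label{sec:explicit}

From here on we consider the single channels. Unless stated otherwise $L=0$, and we write $T$ for $T_0$. Then
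\begin{equation}
\tau=\phi\cot s\phi-\frac1s+\frac\pi2\tan\frac{\pi s}2 .
\end{equation}

\subsection{Expansion around the conformal limit}

Let $u=\kappa e^x/2$, so that $p=u-\kappa^2/(4u)$ and $\omega=u+\kappa^2/(4u)$. Changing from $p$ to $u$ shifts powers only by even integers. Hence $G$ is also the coefficient of $u^{-s}$ in $h$. Writing $h=2(\kappa/2)^s\sum_nz^n\varphi_n(x)$, the integral equation becomes
\begin{equation}
\varphi_0=\sinh sx,\qquad T(\partial_x)\,\varphi_n=\frac{\varphi_{n-1}}{\cosh x}.
\end{equation}
The first term gives $G=-(\kappa/2)^{2s}$. For $n\ge1$, the coefficient of $e^{-sx}$ in $\varphi_n$ comes from the pole of $1/T$ at $\nu=-s$, whose residue is $1/\tau$. Thus
\begin{equation}\label{eq:m0}
m_0=-4^{-s}\tau,\qquad m_n=2\cdot4^{-s}\,\FP\int_{-\infty}^\infty dx\,\frac{\sinh sx}{\cosh x}\,\varphi_{n-1}(x).
\end{equation}
We diagonalize each factor $1/T$ by a sine transform and use
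\begin{equation}
\int_{-\infty}^\infty dx\,\frac{\sinh\nu x\,\sinh\nu'x}{\cosh x}
=\frac{2\pi\sin(\pi\nu/2)\sin(\pi\nu'/2)}{\cos\pi\nu+\cos\pi\nu'} .
\end{equation}
With $Y_0=Y_n=\cos\pi s$ and $Y_j=\cosh\pi k_j$ for $0<j<n$, the result for all $n\ge1$ is
\begin{equation}\label{eq:mn}
m_n=\frac{2\pi(1-\cos\pi s)}{4^s}\int_0^\infty\;\prod_{j=1}^{n-1}\frac{(Y_j-1)\,dk_j}{T(ik_j)}\;\prod_{j=0}^{n-1}\frac1{Y_j+Y_{j+1}} .
\end{equation}
This holds as written for $s<1$. For $s>1$ the integral is continued analytically in the $s$ that appears in $Y_0$ and $Y_n$, with $T$ held fixed. Equations~\eqref{eq:mapped} and \eqref{eq:mn} give the inclusive rate as a convergent series of integrals of elementary functions.

For $n=1$ no integration remains, and
\begin{equation}\label{eq:c1}
A=\frac{\tau\sin\pi s}{\pi\,4^s},\qquad c_1=\frac\pi\tau\tan\frac{\pi s}2 .
\end{equation}
For the three-neutron $S$ wave, with $\chi=-1$, $\phi=\pi/6$ and $s=2.16622$, this formula gives $c_1=4.148$. Reference~\cite{CMS} obtained $4.14759$ by a different method.

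\subsection{Solution at the breakup threshold}

At $\kappa=0$ the equation can be solved by a Barnes integral, as was done for three bosons in Refs.~\cite{Macek,GME}. For $|\re\nu|<1/2$ define
\begin{equation}\label{eq:F}
\ln F(\nu)=\frac12\int_{-\infty}^\infty dk\,\ln T(ik)\,\tan\pi(\nu-ik)
=\int_0^\infty dk\,\frac{\sin2\pi\nu\;\ln T(ik)}{\cosh2\pi k+\cos2\pi\nu}.
\end{equation}
On the two edges of the strip the principal values agree, while the pole of the tangent contributes $\pm\frac12\ln T$. Therefore
\begin{equation}\label{eq:Frel}
F(\nu+\tfrac12)=T(\nu)\,F(\nu-\tfrac12),\qquad F(\nu)F(-\nu)=1 .
\end{equation}
These relations continue $F$ to a meromorphic function that stays bounded as $\im\nu\to\pm\infty$.

Put $b=-\gamma$ with $|\arg b|<\pi$, and consider
\begin{equation}\label{eq:barnes}
\psi_0(p)=\int\frac{d\nu}{2\pi i}\,p^\nu\,\tilde\psi(\nu),\qquad
\tilde\psi(\nu)=\frac{\pi\,b^{s-1-\nu}}{\sin\pi(\nu+1-s)}\,\frac{F(\nu+\frac12)}{F(s-\frac12)} .
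\end{equation}
The contour runs upward in the strip $s-1<\re\nu<1$. This strip is free of poles, since $F(s+\frac12)=0$. Equation~\eqref{eq:Frel} gives $T(\nu)\tilde\psi(\nu-1)=-b\,\tilde\psi(\nu)$, which is the integral equation in Mellin space. The residue at $\nu=s-1$ is 1, so $\psi_0$ is the solution~\eqref{eq:asym}.

The residue at $\nu=-s-1$ gives
\begin{equation}\label{eq:r0}
\tau G(0,\gamma)=-\frac{\pi r_0\,b^{2s}}{\sin2\pi s},\qquad r_0\equiv\frac1{F(s-\frac12)^2}.
\end{equation}
A bound dimer corresponds to $b=\gamma e^{-i\pi}$, so that $R(0)=r_0E_B^s$. With $T\to T_L$ and the strip extended to $\re\nu<L+1$, the same steps give $R(0)$ in the $P$ and $D$ waves.

For the slope, Eq.~\eqref{eq:green} applied to $(\psi,\partial_{\kappa^2}\psi)$ gives $\tau\,\partial_{\kappa^2}G=-\FP\int dp\,\psi\,(\partial_{\kappa^2}\sH_\kappa)\psi$. At $\kappa=0$ the differentiated kernel is rational, and an elementary integration yields
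\begin{equation}
\partial_{\kappa^2}\sH_\kappa\big|_{\kappa=0}\;p^\nu=\tfrac12\,U(\nu)\,p^{\nu-1},\qquad
U(\nu)=1+\frac{\chi\sin\nu\phi}{\sin\phi\,\sin(\pi\nu/2)} .
\end{equation}
In Parseval's formula the function $F$ drops out of the integrand, because $F(\frac12+\nu)F(\frac12-\nu)=T(\nu)$:
\begin{equation}
\tau\,\partial_{\kappa^2}G\big|_{\kappa=0}=-\pi^2r_0\,b^{2s-2}\int\frac{d\nu}{2\pi i}\,\frac{U(\nu)\,T(\nu)}{\cos2\pi\nu-\cos2\pi s}.
\end{equation}
The contour leaves $\nu=s-1$ on its left and $\nu=1-s$ on its right. We move it to the imaginary axis and take the imaginary part. For a bound dimer this gives
\begin{gather}
R(E)=r_0E_B^s\left[1+\sigma\,\frac E{E_B}+O\big(|E/E_B|^{2-\epsilon}\big)\right],\label{eq:slope}\\
\sigma=-\sin2\pi s\int_0^\infty dk\,\frac{U(ik)\,T(ik)}{\cosh2\pi k-\cos2\pi s}+\theta(s-1)\,U(s-1)\,T(s-1).\label{eq:sigma}
\end{gather}

The onset of three-meson production is fixed by the pole of $\tilde\psi$ at $\nu=1$. Using $F(\frac12)^2=T(0)$, one finds
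\begin{equation}
\psi_0'(0)=\frac{2\chi\sqrt{T(0)}\;b^{s-2}}{\cos\phi\,\sin\pi s\;F(s-\frac12)} .
\end{equation}
In Eq.~\eqref{eq:optical}, $\im\sK$ equals $C/2$ where $|p^2+q^2-E\cos^2\phi|<2pq\sin\phi$ and vanishes elsewhere. For $\psi\propto p$, the interference term is then $\chi$ times the direct term, and $R_3=(1+\chi)|\psi_0'(0)|^2E^2/16$. For either sign of $\gamma$, therefore,
\begin{equation}\label{eq:zeta}
R_3(E)\simeq\zeta\,r_0E_B^s\left(\frac E{E_B}\right)^2\quad(E\to0^+),\qquad
\zeta=\frac{(1+\chi)\,\chi^2\,T(0)}{4\cos^2\phi\,\sin^2\pi s}.
\end{equation}
In particular, Eq.~\eqref{eq:slope} also holds for $R_2$ alone on both sides of the threshold.

\subsection{Finite-range correction}\label{sec:range}

The effective range $\rho$ changes the inverse dimer propagator to $\omega-\gamma-\frac\rho2(\omega^2-\gamma^2)$. We rescale $\rho$ so that $\rho\gamma$ keeps its physical value. Working strictly to first order, we meet no spurious pole. The correction $\delta h$ satisfies
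\begin{equation}\label{eq:nlo}
\left[T(\partial_x)-\frac\gamma\omega\right]\delta h=\frac\rho2\left(\omega-\frac{\gamma^2}\omega\right)h .
\end{equation}
At large $u$, the growing part of $h$ is $u^s+\gamma u^{s-1}/T(s-1)+\dots$. Matching the orders $u^{s+1}$ and $u^s$ gives
\begin{equation}\label{eq:ds}
\delta h=\frac{\rho\,u^{s+1}}{2T(s+1)}+\delta s\;u^s\ln u+\dots,\qquad
\delta s=-\frac{\rho\gamma}{2\tau}\left[\frac1{T(s-1)}+\frac1{T(s+1)}\right].
\end{equation}
Since $T$ is even, the decaying part acquires the term $-\delta s\,G\,u^{-s}\ln u$. The logarithms thus replace $\pm s$ by $\pm s_\rho$, where $s_\rho=s+\delta s$. This is the counterpart of the running Efimov parameter of Ref.~\cite{Ji}. Indeed, for three bosons, with $\chi=2$ and $s=1.00624\,i$, Eq.~\eqref{eq:ds} gives $\delta s/s=0.351\,\rho\gamma$, the coefficient found there.

For $\chi=1/2$ and $\chi=-1/4$, the function $T$ has no further zero with $|\nu|\le s+1$. We include the new terms in $\psi_{\rm as}$ and solve for the rest as in Eq.~\eqref{eq:construct}. The coefficient of $u^{s_\rho}$ is normalized to 1, and that of $u^{-s_\rho}$ is called $G_\rho=G+\delta G$.

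At a cutoff $u=\Lambda$, the growing corrections of relative size $\rho\Lambda$ and $\rho\gamma\ln\Lambda$ do not depend on $E$. They only renormalize the source. The energy-dependent corrections have relative size $\rho G\Lambda^{1-2s}$ or $\rho E/\Lambda$ and vanish, because $s>1/2$. No three-body counterterm is needed at this order, in agreement with the power counting of Ref.~\cite{Griesshammer}.

To extend Section~\ref{sec:disp}, three properties must be checked.

First, the optical theorem keeps its form. In Eq.~\eqref{eq:boundary}, the new terms of order $\Lambda^0$ come from the shifted exponent and from pairing $\rho\,u^{1\pm s}$ with $\gamma\,u^{-1\mp s}$. They replace $\tau$ by a real constant $\tau_\rho$ that depends only on $\rho\gamma$.

Second, the analytic structure is unchanged. Equation~\eqref{eq:boundary} for the pair $(\psi,\delta\psi)$ gives
\begin{equation}
\tau\,\delta G=\frac\rho2\,\FP\int_0^\infty dp\,(\omega^2-\gamma^2)\,\psi^2+\text{const}\times\rho\gamma\,G ,
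\end{equation}
where FP also drops $\ln\Lambda$. This is analytic in $\gamma$ wherever $\psi$ is. Expanding $\psi$ in $\sV$ gives the chains of Eq.~\eqref{eq:chain}, with $\omega^2-\gamma^2$ inserted in one factor $\sB$ or $\xi$. The modified factor is still analytic in $\kappa^2$ and has the same small-momentum behavior. The estimate of Section~\ref{sec:reg} therefore applies. By dimensional analysis,
\begin{equation}
\tau_\rho G_\rho=\kappa^{2s_\rho}\left[{\cal G}(z)+\rho\gamma\,\frac{{\cal G}_1(z)}{z}\right]+O(\rho^2),
\end{equation}
where ${\cal G}_1$ is analytic in the cut plane. The bracket obeys Eq.~\eqref{eq:threshold} with $s\to s_\rho$.

Third, the apparent pole at $z=0$, which would spoil the $n=1$ sum rule, is absent. At $\gamma=0$, Eq.~\eqref{eq:nlo} is solved by
\begin{equation}
\delta h=\rho\left(\frac\kappa2\right)^{s+1}\left[\frac{\sinh(s+1)x}{T(s+1)}+\frac{\sinh(s-1)x}{T(s-1)}\right].
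\end{equation}
This contains no term $e^{-sx}$, so ${\cal G}_1(0)=0$. The same vanishing was found for fermions in Ref.~\cite{CMS}. Here it follows from the fact that multiplication by $\omega=\kappa\cosh x$ shifts every exponent by $\pm1$.

The contour argument of Eq.~\eqref{eq:cauchy} can now be repeated at fixed $\rho\gamma$. Hence Eqs.~\eqref{eq:disp}, \eqref{eq:sumrule} and \eqref{eq:master} hold through first order in $\rho\gamma$, with $s\to s_\rho$ and with $r(t)$ the range-corrected line shape.

\section{Results}\label{sec:results}

Table~\ref{tab:const} lists the $S$-wave constants. They were evaluated by hand from the formulas above, using the trapezoidal rule with step $0.2$ for the $k$ integrals. The strength of the source cancels in $r_0/A$, so the threshold rates are predicted relative to the high-energy power law.

\begin{table}[htb]
\centering
\begin{tabular}{c|ccccccc}
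\hline\hline
$I$ & $s$ & $A$ & $c_1$ & $r_0$ & $\sigma$ & $\zeta$ & $\delta s/(\rho\gamma)$\\ \hline
$3/2$ & 0.5944 & 0.276 & 2.053 & 1.169 & 0.055 & 0.054 & $-1.10$\\
$1/2$ & 1.1827 & 0.182 & 1.959 & 0.679 & 0.752 & 0.069 & $+0.19$\\ \hline\hline
\end{tabular}
\caption{Constants for $S$-wave $Z'B^*$ production, where $\phi=\pi/6$. Those for $ZB$ differ by about one percent or less.}\label{tab:const}
\end{table}

We begin with the approach to the power law for $I=3/2$ and a bound dimer. Subtracting the first two orders in $\eta$ from Eq.~\eqref{eq:master} leaves a convergent integral,
\begin{equation}
R(E)-AE^s(1+c_1\eta)=\frac{E^s\eta^2}\pi\int_0^1dt\;t^{1-2s}\,r(t)\,\frac{\sin\pi s-\eta t\cos\pi s}{1+\eta^2t^2}.
\end{equation}
For $1/2<s<1$, the last fraction lies between 0 and $(1+\sin\pi s)/2$. Equation~\eqref{eq:mn} gives $c_2=1.70$. Since $r\ge0$, at every $E>0$ we have
\begin{equation}\label{eq:twosided}
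2.05\sqrt{\frac{E_B}E}\ <\ \frac{R(E)}{AE^s}-1\ <\ 2.06\sqrt{\frac{E_B}E}+1.74\,\frac{E_B}E .
\end{equation}
The inclusive rate comes within $10\%$ of its asymptote only for $E>420\,E_B$. For the $Z^{(\prime)}$ this is far outside the range of the contact theory.

The sum rule tests the scaling dimension without such energies. For $n=1$, Eqs.~\eqref{eq:sumrule} and \eqref{eq:slope} give
\begin{equation}\label{eq:test}
\int_0^1\frac{dt}{t^{2s+2}}\left[\frac{R_2(-t^2E_B)}{R_2(0)}-1+\sigma t^2\right]=\frac1{2s+1}-\frac\sigma{2s-1},
\qquad \sigma=\frac{E_B\,R_2'(0)}{R_2(0)} .
\end{equation}
The integral converges. Apart from $s$, everything in this equation is read off the dimer--particle spectrum between its own threshold and the breakup threshold. Neither the normalization nor the detection of three separate mesons is required.

We next turn to the dip for $I=3/2$. The integrand in Eq.~\eqref{eq:sigma} is positive and $\sin2\pi s<0$, so $\sigma>0$. Thus $r(t)<r_0$ at small $t$. On the other hand, Eqs.~\eqref{eq:moments} and \eqref{eq:m0} give
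\begin{equation}\label{eq:dip}
\int_0^1dt\;t^{-2s-1}\,[r(t)-r_0]=\frac{r_0-2s\tau\,4^{-s}}{2s}.
\end{equation}
For both $ZB$ and $Z'B^*$ one has $2s\tau\,4^{-s}<1.09$. A lower bound on $r_0$ needs no quadrature. The function $-\ln T(ik)$ is positive and decreasing, and it exceeds $0.70$ for $k\le0.4$. In Eq.~\eqref{eq:F} with $\nu=s-\frac12$, this interval has weight $\pi^{-1}\arctan(\tan\pi\nu\,\tanh0.4\pi)>0.08$. Hence $\ln r_0>0.11$ and $r_0>1.11$.

The integral~\eqref{eq:dip} is therefore positive, so $r$ exceeds $r_0$ somewhere before it vanishes at $t=1$. The line shape must have a peak, followed by a minimum that lies strictly below the breakup threshold. This proves the structure seen numerically in Ref.~\cite{LHMdip}, where the minimum was located at $E\approx-0.2\,E_B$.

Finally, the effective range changes the exponent. No such change was reported in the low-cutoff calculation of Ref.~\cite{LHM}. For $\rho\gamma=\pm0.1$, the values used there, Eq.~\eqref{eq:ds} gives $\delta s=\mp0.11$ for $I=3/2$ and $\delta s=\pm0.02$ for $I=1/2$. It is $s_\rho$ that enters Eq.~\eqref{eq:test}, so the two isospin channels together give one condition on $\rho\gamma$ and one test of the theory. A three-body force first contributes at relative order $|\rho\gamma|^{2s}$~\cite{Griesshammer}. For $I=3/2$ one has $2s\approx1.19$, so this effect is parametrically only slightly smaller than the NLO term.

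\section{Conclusion and outlook}\label{sec:end}

The approximate conformal symmetry of three bottom mesons constrains their short-range production at all energies. In each channel of Table~\ref{tab:s}, the scaling dimension and the dimer--particle line shape below breakup determine the full inclusive rate. The same line shape obeys a sum rule whose only parameter is that dimension. For the single-channel $S$ waves, the inclusive rate is given by an explicit convergent series, and both relations hold at NLO with a shifted exponent.

Some questions remain open. For bound dimers above breakup, we have separated the dimer--particle and three-meson rates only near threshold. The range correction has not been worked out for the coupled channels or for $L>0$. A comparison with data will also require the inelastic widths of the $Z^{(\prime)}$ and, for the $Z$, pion exchange. Equation~\eqref{eq:disp} holds for complex $\gamma$ and may serve as a starting point for including the widths.

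The derivation of the dispersion relation uses scaling, a lower bound on the spectrum and regularity at threshold. It would be interesting to carry it over to neutral charm mesons~\cite{BH1} and to multineutron production~\cite{HS,Backert}.

\end{document}
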